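\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\title[Grothendieck polynomials on a pipe dream]{Vertex models for Grothendieck polynomials with parameters on a pipe dream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
To every pipe dream on the quadrant, with one parameter per pipe, we attach dual bases of symmetric functions generalising the refined canonical Grothendieck polynomials and their duals. We construct vertex models, inversion relations and Cauchy identities for them, and prove that they exhaust the families with branching rules of this type.
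\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Symmetric Grothendieck polynomials represent Schubert classes in the $K$-theory of Grassmannians \cite{LS,Bu}. They are Schur functions corrected by terms of higher degree, and their dual basis for the Hall inner product was described by Lam and Pylyavskyy \cite{LP}. Yeliussizov \cite{Y1} deformed the two bases into the \emph{canonical} families $G^{(\alpha,\beta)}_\lambda$ and $g^{(\alpha,\beta)}_\lambda$, which are preserved by the involution $\omega$. Gunna and Zinn-Justin \cite{GZJ} realised these as partition functions of row and column vertex models, from which they obtained inversion relations and Cauchy identities. Their models accept inhomogeneous parameters only when $\alpha=0$ or $\beta=0$.

Several extensions are now known. In \cite{HJKSS}, Hwang, Jang, Kim, Song and Song introduced \emph{refined} canonical polynomials, with a parameter for each row and each column of the Young diagram. Iwao, Motegi and Scrimshaw \cite{IMS} proved their branching rules and skew Cauchy identities using free fermions. Gunna, Wheeler and Zinn-Justin \cite{GWZ} found $q$-deformed vertex models with two parameters for each row (or for each column), and a Cauchy identity that exchanges the two.

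In another line of work the parameters sit on the diagonals of the Young diagram. This gives the Frobenius--Schur functions \cite{ORV}, Molev's double and dual Schur functions \cite{Mo}, and their versions with two sequences of parameters \cite{Na,BHS}. Determinantal formulas covering both lines appear in \cite{AY}, and duals of multi-Schur functions are studied in \cite{Iw}.

In this paper we attach the parameters to the pipes of an arbitrary \emph{pipe dream} \cite{BB}. Such a labelled pipe dream $A$ defines polynomials $G^A_\lambda$ and $g^A_\lambda$ (section 2). If every tile is a cross, the pipes are the rows and columns, and we recover \cite{HJKSS}. If every tile is an elbow, the pipes are the diagonals, and we recover \cite{ORV,Mo}.

Section 3 gives row vertex models for $G^A_\lambda$ and $g^A_\lambda$, whose weights depend on a height function. We know of no earlier solvable model carrying both sequences of parameters, even when all tiles are crosses. Section 4 gives the column models and the inversion relations, with no restriction on the parameters.

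In section 5 we prove the Cauchy identities. They are the case $B=0$ of identities involving two unrelated pipe dreams $A$ and $B$:
\begin{align}
\sum_\lambda N_\lambda^{-1}\,G^{A,B}_\lambda(x)\,G^{B,A}_\lambda(y)&=\prod_{i,j}\frac1{1-x_iy_j},\label{C1}\\
\sum_\lambda N_\lambda^{-1}\,G^{A',B'}_{\lambda'}(x)\,G^{B,A}_\lambda(y)&=\prod_{i,j}(1+x_iy_j).\label{C2}
\end{align}
Here $G^{A,0}_\lambda=G^A_\lambda$, $G^{0,A}_\lambda=g^A_\lambda$, a prime denotes transposition, and $N_\lambda$ is an explicit product over the corners of $\lambda$.

Section 6 shows that the construction of $G^A_\lambda$ cannot be extended. Let $G_\lambda=s_\lambda+\text{higher terms}$ be any family such that both $G_\lambda$ and $\omega G_{\lambda'}$ branch along horizontal strips. We prove that $G_\lambda$ is some $G^A_\lambda$, up to a change of variable and an overall factor (Theorem \ref{thm:class}). An example built from Bessel polynomials shows that neither hypothesis can be dropped. The closest results that we know are the classifications of interpolation polynomials by Okounkov \cite{Ok} and Korotkikh \cite{Ko}, which prescribe the form of the interpolation nodes.

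We do not treat the $q$-deformation of \cite{GWZ}, and we do not give a vertex model for $G^{A,B}_\lambda$ when both labellings are nonzero. An RLL relation is proved in the appendix.

\section{Generalised polynomials}
\subsection{Conventions}
We follow \cite[Ch.~I]{Mac} and work over a field $K$ of characteristic zero. An \emph{alphabet} is a formal sum of letters with integer coefficients, $X=x_1+x_2+\cdots$, and $f[Y]$ denotes plethystic substitution. We put $\Omega[Y]=\sum_kh_k[Y]$, so that $\Omega[z(a-b)]=(1-bz)/(1-az)$. Recall that
\begin{equation}\label{adj}
\langle\Omega[XY]f,\tilde f\rangle=\langle f,\tilde f[X+Y]\rangle .
\end{equation}
Boxes $(i,j)$, with $i,j\ge1$, are in matrix coordinates and have content $c(i,j)=j-i$.

\subsection{Definition of pipe labellings}
Write a label $a_{ij}$ on the right side of each box $(i,j)$ and a label $b_{ij}$ on its bottom side. Four labels meet at the south-east corner of $(i,j)$. We have a \emph{pipe labelling} if each such corner carries one of two tiles:
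\[
\begin{matrix}&a_{ij}&\\ b_{ij}&+&b_{i,j+1}\\&a_{i+1,j}&\end{matrix}
\qquad\qquad
\begin{aligned}
\text{cross:}&\quad a_{i+1,j}=a_{ij},\quad b_{i,j+1}=b_{ij},\\
\text{elbow:}&\quad a_{i+1,j}=b_{ij},\quad b_{i,j+1}=a_{ij}.
\end{aligned}
\]
Labels are thus constant along pipes running down and to the right. The tiles and the entering labels $\alpha_j=a_{1j}$, $\beta_i=b_{i1}$ can be chosen freely.

Both tiles give $a_{ij}+b_{ij}=a_{i+1,j}+b_{i,j+1}$ as alphabets. Hence there are alphabets $A_{ij}$ with
\[
A_{11}=0,\qquad A_{i,j+1}=A_{ij}+a_{ij},\qquad A_{i+1,j}=A_{ij}-b_{ij}.
\]
We denote the labelling by $A$. Its basic property is:
\begin{itemize}
\item[(P)] If $\square'$ is weakly north-east of $\square$, then $Y=A_{\square'}-A_\square$ is a sum of $c(\square')-c(\square)$ letters. In particular $\Omega[-zY]$ is a polynomial in $z$ of at most that degree.
\end{itemize}
Until section 6, the $\alpha_j$ and $\beta_i$ are indeterminates and we use formal power series in them. Identities involving a single labelling are polynomial in the labels in each degree, so they can be specialised freely.

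\subsection{Definition of the polynomials}
For $n\ge\ell(\lambda)$, and with $A_{i,0}=0$, set
\begin{equation}\label{def}
G^A_\lambda(x_1,\dots,x_n)=\frac{\det\big(x_k^{\lambda_i+n-i}\,\Omega[x_kA_{i,\lambda_i+1}]\big)}{\prod_{i<k}(x_i-x_k)},
\qquad
g^A_\lambda=\det\big(h_{\lambda_i-i+k}[X-A_{i,\lambda_i}]\big),
\end{equation}
both determinants being $n\times n$. The first expression is stable under setting $x_n=0$, and the second does not depend on $n$. We often omit $A$. We have $g_\lambda=s_\lambda+\text{lower terms}$, and
\begin{equation}\label{first}
G_\lambda=s_\lambda+\sum_{\square\text{ addable to }\lambda}p_1[A_\square]\,s_{\lambda+\square}+\text{higher terms}.
\end{equation}

With crosses only, $A_{ij}=\alpha_1+\dots+\alpha_{j-1}-\beta_1-\dots-\beta_{i-1}$, and \eqref{def} gives the polynomials of \cite{HJKSS}. Constant labels $(\alpha_j,\beta_i)=(\alpha,-\beta)$ then give $G^{(\alpha,\beta)}_\lambda$, and $(-\alpha,\beta)$ gives $g^{(\alpha,\beta)}_\lambda$. With elbows only, $A_{ij}$ depends only on $j-i$, which is the setting of \cite{ORV,Mo}.

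We shall use the following form of the Cauchy--Binet formula. Let $\CT$ be the constant term in $z$. For Laurent polynomials $F_1,\dots,F_n$ in $z$, or series in the labels with such coefficients, put
\[
D_F=\det\big(\CT z^{k-n}F_i(z)\,\Omega[X/z]\big)_{i,k=1}^n .
\]

\begin{lem}\label{lem:D}
We have $D_F=\sum_{\ell(\nu)\le n}\det\big(\CT z^{k-n-\nu_k}F_i(z)\big)s_\nu$. If $\bar F_1,\dots,\bar F_n$ contain no negative power of $z$, then $D_{\bar F}(x_1,\dots,x_n)=\det(\bar F_i(x_k))/\prod_{i<k}(x_i-x_k)$ and
\[
\langle D_F[X+Z],D_{\bar F}\rangle=\det\big(\CT F_i(z)\bar F_k(1/z)\,\Omega[Z/z]\big).
\]
\end{lem}
\begin{proof}
$D_F$ is multilinear and alternating in the $F_i$, and ignores their negative powers. For $F_i=z^{\nu_i+n-i}$ it equals $s_\nu$, by the Jacobi--Trudi formula. This gives the first two claims. Replacing $X$ by $X+Z$ multiplies each $F_i$ by $\Omega[Z/z]$, so the last claim follows from the first by Cauchy--Binet.
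\end{proof}

Now $g_\lambda=D_F$ for $F_i=z^{\lambda_i+n-i}\Omega[-A_{i,\lambda_i}/z]$, and $G_\mu$ agrees in $n$ variables with $D_{\bar F}$ for $\bar F_k=z^{\mu_k+n-k}\Omega[zA_{k,\mu_k+1}]$. Therefore, for $n\ge\ell(\lambda),\ell(\mu)$,
\begin{equation}\label{skew}
g_{\lambda/\mu}[Z]:=\langle g_\lambda[X+Z],G_\mu\rangle=\det\big(h_{\lambda_i-\mu_k-i+k}[Z+A_{k,\mu_k+1}-A_{i,\lambda_i}]\big).
\end{equation}

\section{Row vertex models}
\subsection{Definition of the lattice}
As in \cite{GZJ}, a row of the lattice has sites $j=1,2,\dots$. The state $\ket\lambda$ puts $\lambda'_j-\lambda'_{j+1}$ particles on the vertical edge at site $j$. The left, bottom, right and top edges of a vertex carry nonnegative integers $u,m,v,m'$ with $u+m=v+m'$. The left boundary of the row is free, and horizontal edges far to the right carry $0$.

With $\mu$ at the bottom and $\lambda$ at the top, there is a configuration only if $\mu\subseteq\lambda$. It is unique, and has $u=\lambda'_j-\mu'_j$ at site $j$. Its weight, the product of the vertex weights, is the $(\mu,\lambda)$ entry of the transfer matrix.

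The \emph{height} of the vertex at site $j$ is $i=\mu'_j$, the number of particles on the bottom edges at sites $\ge j$. Our weights depend on it.

\subsection{Row vertex model for $G^A_\lambda$}
Here $u,v\in\{0,1\}$, so that $\lambda/\mu$ is a horizontal strip. A vertex at site $j$ and height $i$ has weight
\begin{equation}\label{wG}
\frac1{1-\alpha_jx}\times
\begin{cases}
x& u=1,\\
1-b_{ij}x& u=0,\ m>0,\\
1-a_{i+1,j}x& u=0,\ m=0.
\end{cases}
\end{equation}
Sites $j>\lambda_1$ have weight $1$. We call the transfer matrix $T(x)$.

Stack two vertices at site $j$. The lower one has parameter $x$, height $i$ and bottom edge $m$, and the upper one has parameter $y$. Their weights form a $4\times4$ matrix $Z(x,y)$, with rows indexed by the left edges and columns by the right edges, the lower edge being written first. Let $R_{ij}$ be the identity on the states $00$ and $11$, and on the states $10,01$ let it be
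\[
\begin{pmatrix}r_{ij}&0\\1-r_{ij}&1\end{pmatrix},\qquad r_{ij}=\frac{y\,(1-b_{i+1,j}x)}{x\,(1-b_{i+1,j}y)} .
\]

\begin{prop}\label{prop:RLL}
The RLL relation $R_{ij}\,Z(x,y)=Z(y,x)\,R_{i-m,j+1}$ holds.
\end{prop}

The proof is in the appendix. Since $R_{ij}$ fixes $00$ and its columns sum to $1$, it can be inserted at the free boundary and removed at the far right, as in \cite{GZJ}. Hence $T(x)T(y)=T(y)T(x)$.

\begin{thm}\label{thm:G}
We have $G_\lambda[X+x]=\sum_\mu G_\mu[X]\,\bra\mu T(x)\ket\lambda$. Consequently
\[
G_\lambda(x_1,\dots,x_n)=\bra\emptyset T(x_1)\cdots T(x_n)\ket\lambda .
\]
\end{thm}
\begin{proof}
Put $\phi_{ij}(z)=z^{j-i}\Omega[zA_{i,j+1}]$ and $\psi_{ij}=\phi_{ij}(z)/\phi_{ij}(x)$. From $\phi_{i,j-1}=(z^{-1}-a_{ij})\phi_{ij}$ and $\phi_{i+1,j}=(z^{-1}-b_{i,j+1})\phi_{ij}$ we get
\[
\psi_{ij}-\psi_{i,j-1}=\frac{(1-x/z)\,\phi_{ij}(z)}{x^{j-i}\,\Omega[xA_{ij}]},\qquad
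\psi_{ij}-\psi_{i+1,j}=\frac{(1-x/z)\,\phi_{ij}(z)}{x^{j-i}\,\Omega[xA_{i+1,j+1}]}.
\]
Telescoping,
\[
\psi_{i,\lambda_i}-\psi_{i+1,\lambda_{i+1}}=\Big(1-\frac xz\Big)\sum_{\mu_i=\lambda_{i+1}}^{\lambda_i}\frac{\phi_{i,\mu_i}(z)}{x^{\mu_i-i}\,\Omega[xY_i]},\qquad
Y_i=\begin{cases}A_{i,\mu_i}&\mu_i>\lambda_{i+1},\\A_{i+1,\mu_i+1}&\mu_i=\lambda_{i+1}.\end{cases}
\]
Let $n\ge\ell(\lambda)$. In the determinant for $G_\lambda(x_1,\dots,x_n,x)$, divide each row by its last entry and subtract from it the next row. Expanding by multilinearity, we obtain a sum over horizontal strips $\lambda/\mu$, in which $G_\mu(x_1,\dots,x_n)$ has coefficient
\begin{equation}\label{branch}
x^{|\lambda/\mu|}\,\Omega[x\,\Xi],\qquad \Xi=\sum_{i=1}^{n+1}A_{i,\lambda_i+1}-\sum_{i=1}^nY_i .
\end{equation}
In terms of labels,
\[
\Xi=\sum_{j\le\lambda_1}\alpha_j-\sum_{i:\,\mu_i>\lambda_{i+1}}\Big(b_{i,\mu_i}+\sum_{\lambda_{i+1}<j<\mu_i}a_{i+1,j}\Big).
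\]
The sites $j\le\lambda_1$ with $u=0$ are those with $\lambda_{i+1}<j\le\mu_i$ for some $i$. Such a site has height $i$, and has $m>0$ exactly when $j=\mu_i$. So \eqref{branch} is the product of the weights \eqref{wG}.
\end{proof}

\begin{ex*}
The entry $\bra{(2)}T(x)\ket{(2,1)}$ is $\frac{x(1-\beta_1x)}{(1-\alpha_1x)(1-\alpha_2x)}$ if the first tile is a cross, and $\frac x{1-\alpha_2x}$ if it is an elbow.
\end{ex*}

\subsection{Row vertex model for $g^A_\lambda$}
Now $u,v$ are unrestricted and a row carries two parameters $x,y$. A vertex at site $j$ and height $i$ has weight
\begin{equation}\label{wg}
\prod_{k=1}^u(\tau_k-\rho_k),\qquad
\tau_k=\begin{cases}x&k=1,\\b_{i+k-1,j}&k>1,\end{cases}\qquad
\rho_k=\begin{cases}a_{i+k,j}&k\le u-m',\\y&k>u-m'.\end{cases}
\end{equation}
In other words, each box of $\lambda/\mu$ contributes its top label minus its right label. The top label is replaced by $x$, and the right label by $y$, when that side lies on the boundary of $\lambda/\mu$. We call the transfer matrix $t(x,y)$, and put $t(x)=t(x,0)$.

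\begin{thm}\label{thm:g}
We have $g_{\lambda/\mu}[x-y]=\bra\mu t(x,y)\ket\lambda$.
\end{thm}
\begin{proof}
Let $M$ be the matrix in \eqref{skew}, with $Z=x-y$. If $\mu_l>\lambda_l$ for some $l$, then $M_{ik}=0$ for $i\ge l\ge k$, so $\det M=0$.

Assume $\mu\subseteq\lambda$. If $\lambda_{l+1}\le\mu_l$, then $M_{ik}=0$ for $i>l\ge k$, and both sides factor. Empty rows give blocks equal to $1$. It remains to treat a block of nonempty rows $l,\dots,n$ with $\lambda_{i+1}>\mu_i$ for $l\le i<n$. Put
\[
U_i=(x-y)\,x^{\lambda_i-i}\,\Omega[-A_{i,\lambda_i}/x],\qquad V_k=x^{k-\mu_k-1}\,\Omega[A_{k,\mu_k+1}/x].
\]
For $i\le k$, (P) shows that $M_{ik}=h_d[x-Y]$, where $Y$ is a sum of $d$ letters. Hence $M_{ik}=x^d\Omega[-Y/x]=U_iV_k$.

Next put $b_i=b_{i,\mu_i+1}$ and $P_i(z)=(z-y)\prod_{\mu_i<j<\lambda_{i+1}}(z-a_{i+1,j})$. Then
\[
M_{i+1,i}=\frac{P_i(x)-P_i(b_i)}{x-b_i}=U_{i+1}V_i-\frac{P_i(b_i)}{x-b_i}.
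\]
Subtract $U_i/U_l$ times row $l$ from each row $i>l$, and expand along the last column. The determinant of the block is
\[
U_lV_n\prod_{i=l}^{n-1}\frac{P_i(b_i)}{x-b_i}.
\]

Walk from $(n,\mu_n+1)$ to $(l,\lambda_l)$ along the north-west border of the shape. The product $U_lV_n$ is $x-y$ times a factor $x-e$ for each label $e$ crossed. The factors $x-b_i$ cancel, and what remains is the contribution of the boxes having no box above them.

The other boxes of row $i+1$ contribute
\[
(b_{i,\lambda_{i+1}}-y)\prod_{\mu_i<j<\lambda_{i+1}}(b_{ij}-a_{i+1,j}).
\]
If the corners of the boxes $(i,j)$ with $\mu_i<j<\lambda_{i+1}$ are all crosses, every $b$ here equals $b_i$, and we get $P_i(b_i)$. Otherwise the leftmost elbow has $a_{i+1,j}=b_{ij}=b_i$, and both this product and $P_i(b_i)$ vanish.
\end{proof}

\begin{cor}\label{cor:dual}
We have $\langle g_\lambda,G_\mu\rangle=\delta_{\lambda\mu}$ and $g_\lambda(x_1,\dots,x_n)=\bra\emptyset t(x_1)\cdots t(x_n)\ket\lambda$. The matrices $t(x,y)$ commute, and
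\[
t(x,x)=1,\qquad t(x,y)\,t(y,z)=t(x,z).
\]
\end{cor}
\begin{proof}
A nonempty skew shape has a box contributing $x-y$, so $t(x,x)=1$. This is the duality. It follows that $t(x,y)$ is the matrix of $f\mapsto f[X+x-y]$ in the basis $g_\lambda$, which gives the rest.
\end{proof}

For crosses and constant labels, \eqref{wG} and \eqref{wg} at $y=0$ are the row weights of \cite{GZJ}.

\section{Duality between column and row models}
\subsection{The involution $\omega$}
\begin{lem}\label{lem:van}
The function $g_\lambda$ is the only $f=s_\lambda+\text{lower terms}$ such that, for every $\square\in\lambda$, $f[X+A_\square]$ is a combination of the $s_\nu$ with $\square\in\nu$.
\end{lem}
\begin{proof}
Let $\square=(i,j)$. Then $g_\lambda[X+A_\square]=D_F$ with $F_l=z^{\lambda_l+n-l}\Omega[(A_\square-A_{l,\lambda_l})/z]$. By (P), $z^{j-i+n}$ divides $F_l$ for $l\le i$. If $\nu_i<j$, the determinant giving the coefficient of $s_\nu$ in Lemma \ref{lem:D} has zero entries for $l\le i\le k$, so it vanishes.

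The top degree part of the difference of two solutions involves only $s_\nu$ with $\nu\supseteq\lambda$, and has degree less than $|\lambda|$. So the difference is zero.
\end{proof}

The \emph{transposed} pipe labelling $A'$ has labels $a'_{ij}=-b_{ji}$ and $b'_{ij}=-a_{ji}$.

\begin{prop}\label{prop:omega}
We have $\omega g^A_\lambda=g^{A'}_{\lambda'}$ and $\omega G^A_\lambda=G^{A'}_{\lambda'}$.
\end{prop}
\begin{proof}
Since $p_k[A'_{ji}]=(-1)^{k-1}p_k[A_{ij}]$, we have $\omega(f[X+A_{ij}])=(\omega f)[X+A'_{ji}]$. Lemma \ref{lem:van} gives the first identity, and Corollary \ref{cor:dual} then gives the second.
\end{proof}

\subsection{Column vertex models and inversion relations}
Column models encode $\lambda$ by the state $\ket{\lambda'}$, and horizontal edges are unrestricted. For $G^A_\lambda$, a vertex at site $i$ and height $j$ has weight $0$ if $v>m$, and otherwise
\[
\frac{1-\beta_ix}{1-ex}\prod_{k=1}^u\frac x{1-a_{i,j+k}x},\qquad e=\begin{cases}a_{ij}&v<m,\\b_{i,j+1}&v=m.\end{cases}
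\]
We call the transfer matrix $\tilde T^A(x)$. For $g^A_\lambda$ we take $\tilde t^A(x)=t^{A'}(0,-x)$.

\begin{thm}\label{thm:inv}
For every pipe labelling,
\[
G^A_\lambda(x_1,\dots,x_n)=\bra\emptyset\tilde T^A(x_1)\cdots\tilde T^A(x_n)\ket{\lambda'},\qquad
g^A_\lambda(x_1,\dots,x_n)=\bra\emptyset\tilde t^A(x_1)\cdots\tilde t^A(x_n)\ket{\lambda'},
\]
and the following inversion relations hold:
\[
T^A(-x)\,\tilde T^{A'}(x)=1,\qquad t^A(-x)\,\tilde t^{A'}(x)=1 .
\]
\end{thm}
\begin{proof}
In \eqref{branch} we have $\Xi=\sum_{i\le n}(A_{i,\lambda_i+1}-Y_i-\beta_i)$. The $i$th term, with the factor $x^{\lambda_i-\mu_i}$, gives the weight at site $i$. Hence $\bra{\mu'}\tilde T^A(x)\ket{\lambda'}=\bra\mu T^A(x)\ket\lambda$.

Conjugation by $\omega$ exchanges the substitutions $p_k\mapsto p_k+x^k$ and $p_k\mapsto p_k-(-x)^k$. With Proposition \ref{prop:omega}, this gives $\bra{\mu'}\tilde t^A(x)\ket{\lambda'}=\bra\mu t^A(x)\ket\lambda$. It also shows that $\tilde T^{A'}(x)$ and $\tilde t^{A'}(x)$ are the matrices of $p_k\mapsto p_k-(-x)^k$ in the bases $G^A_\lambda$ and $g^A_\lambda$. This substitution is inverse to adding the variable $-x$.
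\end{proof}

\section{Cauchy identities}
\subsection{One pipe labelling}
Define $G_{\lambda\sslash\mu}$ by $G_\lambda[Z+X]=\sum_\mu G_\mu[Z]\,G_{\lambda\sslash\mu}[X]$.

\begin{thm}\label{thm:cauchy}
For every pipe labelling,
\[
\sum_\lambda G^A_\lambda[X]\,g^A_\lambda[Y]=\prod_{i,j}\frac1{1-x_iy_j},\qquad
\sum_\lambda G^{A'}_{\lambda'}[X]\,g^A_\lambda[Y]=\prod_{i,j}(1+x_iy_j),
\]
and
\[
\sum_\nu G_{\nu\sslash\lambda}[X]\,g_{\nu/\mu}[Y]=\prod_{i,j}\frac1{1-x_iy_j}\,\sum_\nu G_{\mu\sslash\nu}[X]\,g_{\lambda/\nu}[Y].
\]
\end{thm}
\begin{proof}
The first identity is Corollary \ref{cor:dual}, and the second follows from Proposition \ref{prop:omega}. By \eqref{adj}, $\Omega[XZ]\,g_\lambda[Z]=\sum_\nu G_{\nu\sslash\lambda}[X]\,g_\nu[Z]$. Replace $Z$ by $Z+Y$ and extract the coefficient of $g_\mu[Z]$.
\end{proof}

\subsection{Two pipe labellings}
Let $A$ and $B$ have arbitrary tiles and independent indeterminate labels. Define $G^{A,B}_\lambda$ by
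\[
G^{A,B}_\lambda\in G^A_\lambda+\operatorname{span}\{G^A_\mu:\mu\subsetneq\lambda\},\qquad
\langle G^{A,B}_\lambda,G^B_\mu\rangle=0\quad\text{for }\mu\subsetneq\lambda .
\]
This linear system has a unique solution, because $\langle G^A_\nu,G^B_\mu\rangle\equiv\delta_{\nu\mu}$ modulo the labels. Clearly $G^{A,0}_\lambda=G^A_\lambda$, and Proposition \ref{prop:omega} gives $\omega G^{A,B}_\lambda=G^{A',B'}_{\lambda'}$. Put
\[
N_\lambda=\Omega\Big[\sum_{\square\text{ addable to }\lambda}A_\square B_\square-\sum_{\square\text{ removable from }\lambda}A_\square B_\square\Big].
\]

\begin{thm}\label{thm:two}
We have $\langle G^{A,B}_\lambda,G^{B,A}_\mu\rangle=\delta_{\lambda\mu}N_\lambda$, and the Cauchy identities \eqref{C1} and \eqref{C2} hold. In particular $G^{0,A}_\lambda=g^A_\lambda$.
\end{thm}
\begin{proof}
\emph{A determinant.} Fix $n$, put $*=(n+1,1)$, and let $\ell(\lambda)\le n$. Split the rows $1,\dots,n$ into \emph{runs}, that is, maximal sets of rows of equal length. Let $o_i$ be the addable box in the first row of the run containing $i$. Let $r_i$ be the removable box in its last row, with $r_i=*$ if $\lambda_i=0$. Define
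\[
S^{A,B}_\lambda=\Omega[XA_*]\,D_F[X-B_*],\qquad
F_i=z^{\lambda_i+n-i}\,\Omega\big[z(A_{o_i}-A_*)-(B_{r_i}-B_*)/z\big].
\]
By (P), the $F_i$ contain no negative power of $z$. We may replace every $o_i$ by $(i,\lambda_i+1)$, or else every $r_i\ne*$ by $(i,\lambda_i)$. By (P) again, either replacement is a unitriangular row operation within each run, so it does not change $S^{A,B}_\lambda$. In particular $S^{0,B}_\lambda=g^B_\lambda$.

Let $C$ be a third labelling and $\ell(\mu)\le n$, and mark the boxes belonging to $\mu$ with a bar. Using \eqref{adj} twice and then Lemma \ref{lem:D}, we get
\begin{equation}\label{pair}
\langle S^{A,B}_\lambda,S^{C,A}_\mu\rangle=\Omega[A_*C_*]\,\det\Big(\CT z^{d}\,\Omega\big[z(A_{o_i}-A_{\bar r_k})+(C_{\bar o_k}-B_{r_i})/z\big]\Big),
\end{equation}
where $d=\lambda_i-\mu_k-i+k$.

\emph{Orthogonality.} Suppose $\mu_l>\lambda_l$. Replace $o_i$ by $(i,\lambda_i+1)$ and $\bar r_k$ by $(k,\mu_k)$. For $k\le l\le i$, (P) shows that $\Omega[z(A_{i,\lambda_i+1}-A_{k,\mu_k})]$ is a polynomial of degree at most $-d-1$, so the $(i,k)$ entry is zero. Thus \eqref{pair} vanishes unless $\mu\subseteq\lambda$.

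Take $C=0$. We find that $\langle S^{A,B}_\lambda,g^A_\mu\rangle=0$ unless $\mu\subseteq\lambda$. This also holds when $\ell(\mu)>n$, by \eqref{adj} and Lemma \ref{lem:van} with $\square=*$, since $D_F[X-B_*]$ only involves $s_\nu$ with $\ell(\nu)\le n$. So $S^{A,B}_\lambda$ is a combination of the $G^A_\mu$ with $\mu\subseteq\lambda$. The coefficient of $G^A_\lambda$ is $1$ modulo the labels.

Take $C=B$. Exchanging the roles of $A$ and $B$, we get $\langle S^{A,B}_\lambda,S^{B,A}_\mu\rangle=0$ for all $\mu\ne\lambda$. The $S^{B,A}_\mu$ with $\mu\subsetneq\lambda$ have the same span as the corresponding $G^B_\mu$. Hence
\[
S^{A,B}_\lambda=\langle S^{A,B}_\lambda,g^A_\lambda\rangle\,G^{A,B}_\lambda .
\]
As $n$ is arbitrary, orthogonality follows.

\emph{The norm.} Take $\mu=\lambda$ and $n=\ell(\lambda)$ in \eqref{pair}, and make no replacement. If the run of $k$ lies above that of $i$, then $r_k$ is weakly north-east of $o_i$ and $c(r_k)-c(o_i)\le-d-1$. So the entry vanishes, and the matrix is block triangular.

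A run of $m$ rows with boxes $o,r$ gives the block $(\CT z^{k-i}\Omega[zP+Q/z])$, where $P=A_o-A_r$ and $Q=C_o-B_r$. By Lemma \ref{lem:D}, its determinant is $\sum_{\ell(\nu)\le m}s_\nu[P]s_\nu[Q]$. This equals $\Omega[PQ]$, because $P$ is a sum of $m$ letters. Therefore
\[
\langle S^{A,B}_\lambda,S^{C,A}_\lambda\rangle=\Omega\Big[A_*C_*+\sum_{\text{runs}}(A_o-A_r)(C_o-B_r)\Big].
\]
Divide the value at $C=B$ by the value at $C=0$, and by the latter with $A$ and $B$ exchanged. The result is $\Omega[A_*B_*+\sum(A_oB_o-A_rB_r)]=N_\lambda$.

\emph{Summation.} By homogeneity, the coefficient of $s_\nu$ in $G^{A,B}_\lambda$ has order at least $\big||\lambda|-|\nu|\big|$ in the labels. Matrices with this property form a ring. In it, the matrix of these coefficients is invertible, being the identity modulo the labels. Its right inverse is therefore a left inverse, which is \eqref{C1}. Applying $\omega$ in the variables $x$ gives \eqref{C2}.
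\end{proof}

\begin{rmk*}
Let $A$ consist of crosses with $\alpha_j=0$ and $\beta_i=\beta$. Let $B$ consist of elbows, with $B_{i,j+1}-B_{ij}=y_{j-i}$. By Lemma \ref{lem:D} and row operations within runs, $G^{A,B}_\lambda[x_1+\dots+x_n+B_*]$ is proportional to
\[
\det\Big((1-\beta x_k)^{i-1}\prod_{c=-n}^{\lambda_i-i-1}(x_k-y_c)\Big)\Big/\prod_{i<k}(x_i-x_k).
\]
After reparametrising, this is the factorial Grothendieck polynomial in the form given in \cite{IN}. So these polynomials and the refined canonical ones belong to a single family.
\end{rmk*}

\section{Classification}
\subsection{Admissible families}
A \emph{family} is a collection of symmetric power series $G_\lambda=s_\lambda+\text{higher terms}$ with coefficients in $K$. Its transfer matrix is defined by
\[
G_\lambda[X+x]=\sum_\mu G_\mu[X]\,T_{\mu\lambda}(x).
\]
We call the family \emph{admissible} if
\begin{itemize}
\item[(H)] $T_{\mu\lambda}(x)=0$ unless $\lambda/\mu$ is a horizontal strip, and
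\item[(V)] the family $\omega G_{\lambda'}$ satisfies (H).
\end{itemize}
Let $f^\perp$ be the adjoint of multiplication by $f$. Condition (H) says that each $h_k^\perp G_\lambda$ is a combination of $G_\mu$ with $\lambda/\mu$ a horizontal strip. Condition (V) says the same of $e_k^\perp$ and vertical strips. Equivalently, $T(x)^{-1}$ is supported on vertical strips.

For $\chi\in1+xK[[x]]$ and $\phi\in x+x^2K[[x]]$, the transformation
\[
G_\lambda\mapsto G_\lambda(\phi(x_1),\phi(x_2),\dots)\prod_i\chi(x_i)
\]
replaces $T(x)$ by $\chi(x)T(\phi(x))$. These transformations form a group that preserves admissibility.

\begin{thm}\label{thm:class}
A family is admissible if and only if
\[
G_\lambda=G^A_\lambda(\phi(x_1),\phi(x_2),\dots)\prod_i\chi(x_i)
\]
for some $\chi,\phi$ as above and some pipe labelling $A$ with labels in $K$. One can take $\alpha_1=0$, and then $\chi$, $\phi$ and all the labels are unique.
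\end{thm}

Write $\kappa_{ij}$ for the rectangle $(j^i)$ with its corner $(i,j)$ removed. We first show that an admissible family can only be modified at these shapes.

\begin{lem}\label{lem:rigid}
Let $G$ and $\tilde G$ be admissible families whose members indexed by $\emptyset$ and $(1)$ agree in one variable. Suppose that $G_\mu=\tilde G_\mu$ for all $\mu\subsetneq\kappa$, and that $G_\kappa\ne\tilde G_\kappa$. Then, for some $(i,j)$, we have $\kappa=\kappa_{ij}$ and the lowest term of $G_\kappa-\tilde G_\kappa$ is a multiple of $s_{(j^i)}$.
\end{lem}
\begin{proof}
Let $\Delta=G_\kappa-\tilde G_\kappa$ have lowest term $f$, of degree $n>|\kappa|$, and let $k\ge1$. By (H), $h_k^\perp\Delta$ is a multiple of $\Delta$ plus a combination of $\tilde G_\mu$ with $\kappa/\mu$ a horizontal strip. Compare the terms of degree at most $n-k$. We see that $h_k^\perp f$ is a combination of $s_\mu$ with $\kappa/\mu$ a horizontal strip. The same holds for $e_k^\perp f$ and vertical strips.

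Among the partitions in the Schur expansion of $f$, let $\lambda$ be the lexicographically largest, and let $\nu$ have the lexicographically largest conjugate. Put $l=\ell(\lambda)$ and $m=\nu_1$. Then $m\le\lambda_1$ and $l\le\ell(\nu)$. Let $\bar\lambda$ be $\lambda$ without its last row, and $\bar\nu$ be $\nu$ without its last column.

By the Pieri rule, $h_{\lambda_l}s_{\bar\lambda}$ is $s_\lambda$ plus lexicographically larger terms. So $s_{\bar\lambda}$ occurs in $h_{\lambda_l}^\perp f$, and $\kappa/\bar\lambda$ is a horizontal strip. Likewise $\kappa/\bar\nu$ is a vertical strip. Thus
\[
\bar\lambda\subseteq\kappa,\qquad\ell(\kappa)\le l,\qquad\bar\nu\subseteq\kappa,\qquad\kappa_1\le m .
\]

If $l=1$, then $f$ does not vanish in one variable, so $|\kappa|\ge2$. Hence $m\ge\kappa_1\ge2$ and $\ell(\nu)\le\ell(\kappa)=1$. So $f$ is a multiple of $s_{(n)}$, and $\kappa=(n-1)$.

If $l\ge2$ and $m=1$, then $\lambda_1\le\kappa_1\le1$. So $f$ is a multiple of $s_{(1^n)}$, and $\kappa=(1^{n-1})$.

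If $l,m\ge2$, then $\kappa_1\le m\le\lambda_1\le\kappa_1$ and $\ell(\kappa)\le l\le\ell(\nu)\le\ell(\kappa)$, so all these are equalities. Some box of $\nu$ lies outside $\kappa$, and it must be of the form $(i,m)$. The first $i$ rows of $\nu$ have length $m$, hence so do those of $\lambda$. Thus $(i,m)\in\lambda\setminus\kappa$, which forces $i=l$ and $\lambda=\nu=(m^l)$. Every partition occurring in $f$ fits inside this rectangle, so $f$ is a multiple of $s_{(m^l)}$. Finally $\kappa=\bar\lambda\cup\bar\nu=\kappa_{lm}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The family $G^A$ is admissible by Theorem \ref{thm:G} and Proposition \ref{prop:omega}. If $\alpha_1=0$, then $G^A_\emptyset(x)=1$ and $G^A_{(1)}(x)=x$ in one variable.

Conversely, let $G$ be admissible. A unique transformation $(\chi,\phi)$ reduces it to a family with $G_\emptyset(x)=1$ and $G_{(1)}(x)=x$, so we assume this. Put
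\[
w_{ij}=\langle G_{\kappa_{ij}},s_{(j^i)}\rangle ,
\]
so that $w_{11}=w_{12}=0$. By \eqref{first}, the corresponding numbers for $G^A$ are $p_1[A_{ij}]$. They determine the labels, which proves uniqueness. Lemma \ref{lem:rigid} and induction give:
\begin{itemize}
\item[$(\dagger)$] If $\alpha_1=0$ and $w_{ij}=p_1[A_{ij}]$ whenever $\kappa_{ij}\subseteq\mu$, then $G_\mu=G^A_\mu$.
\end{itemize}
It therefore suffices to find $A$ with $w_{ij}=p_1[A_{ij}]$ for all $i,j$.

The choice $\alpha_j=w_{1,j+1}-w_{1j}$, $\beta_i=w_{i1}-w_{i+1,1}$ achieves this in the first row and column. For $i,j\ge2$, the alphabet $A_{ij}$ depends only on the tiles at the corners of the boxes $(i',j')$ with $i'<i$ and $j'<j$. We choose the tile at the corner of $(i-1,j-1)$ by induction on $i+j$.

Let $A$ and $\tilde A$ contain the tiles already chosen, with a cross at this corner in $A$ and an elbow in $\tilde A$. Put
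\[
\theta=p_1[\tilde A_{ij}]-p_1[A_{ij}]=b_{i-1,j-1}-a_{i-1,j-1},\qquad \gamma=w_{ij}-p_1[A_{ij}].
\]
We must show that $\gamma\in\{0,\theta\}$. Let $\kappa=\kappa_{ij}$. By $(\dagger)$, the families $G$ and $G^A$ agree on all proper subpartitions of $\kappa$. By Lemma \ref{lem:rigid},
\[
G_\kappa-G^A_\kappa=\gamma\,s_{(j^i)}+\text{higher terms}.
\]

Since $p_1=h_1$ and $p_2=h_2-e_2$, in any admissible family we can write
\[
p_1^\perp G_\lambda=E_\lambda G_\lambda+\sum_{\mu=\lambda-\square}G_\mu,\qquad
p_2^\perp G_\lambda=V_\lambda G_\lambda+\sum_{\mu=\lambda-\square}U_{\mu\lambda}G_\mu+\cdots,
\]
where the omitted terms have $|\mu|=|\lambda|-2$. The two operators commute. For $\mu=\lambda-\square$, this gives $V_\lambda-V_\mu=U_{\mu\lambda}(E_\lambda-E_\mu)$. Take $\lambda=\kappa$, and let $\mu=\kappa-(i,j-1)$ and $\nu=\kappa-(i-1,j)$. Subtracting the two relations,
\begin{equation}\label{quad}
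V_\nu-V_\mu=U_{\mu\kappa}(E_\kappa-E_\mu)-U_{\nu\kappa}(E_\kappa-E_\nu).
\end{equation}

We have $p_1^\perp s_{(j^i)}=s_\kappa$ and $p_2^\perp s_{(j^i)}=s_\mu-s_\nu$. So passing from $G^A$ to $G$ adds $\gamma,\gamma,-\gamma$ to $E_\kappa,U_{\mu\kappa},U_{\nu\kappa}$ respectively, and changes nothing else in \eqref{quad}. Both families satisfy \eqref{quad}, hence
\[
\gamma\,(2\gamma+\Theta)=0,\qquad
\Theta=U_{\mu\kappa}-U_{\nu\kappa}+2E_\kappa-E_\mu-E_\nu\quad\text{computed for }G^A .
\]
For fixed tiles, $\Theta$ is a polynomial in the entering labels. To identify it, keep $\alpha_1=0$, make the other entering labels indeterminates, and apply the same argument to $G=G^{\tilde A}$. Then $\gamma=\theta$, and this is nonzero because two different pipes meet at the corner. So $\Theta=-2\theta$ identically. In general, therefore, $\gamma(\gamma-\theta)=0$.
\end{proof}

\subsection{Necessity of both conditions}
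Let $J_s(x)$, $s\in\ZZZ$, be the Bessel polynomials \cite{KF}, defined by
\[
J_{-1}=J_0=1,\qquad J_{s+1}-J_{s-1}=(2s+1)\,x\,J_s .
\]
The recurrence gives $J_{-1-s}=J_s$ and $J_s=1+\frac{s(s+1)}2x+O(x^2)$. Put $\epsilon(\lambda)=\sum_{\square\in\lambda}(-1)^{c(\square)}$.

\begin{prop}\label{prop:bessel}
There is a family whose transfer matrix is
\[
T_{\mu\lambda}(x)=x^{|\lambda/\mu|}\,J_{\epsilon(\mu)+\epsilon(\lambda)}(x)
\]
on horizontal strips, and zero elsewhere. It satisfies (H), but it is not one of the families of Theorem \ref{thm:class}.
\end{prop}
\begin{proof}
We first show that $T(x)T(y)$ is symmetric in $x,y$. Its $(\mu,\lambda)$ entry is a sum over the $\nu$ with $\nu_i^-\le\nu_i\le\nu_i^+$, where
\[
\nu_i^-=\max(\mu_i,\lambda_{i+1}),\qquad\nu_i^+=\min(\lambda_i,\mu_{i-1}),\qquad\mu_0=\infty .
\]
Assume that the sum is not empty. The shape $\lambda/\nu^+$ is $\nu^-/\mu$ moved down by one row, so $e:=\epsilon(\lambda)-\epsilon(\mu)$ equals $\epsilon(\nu^+)-\epsilon(\nu^-)$. Let $\sigma$ be the shift $s\mapsto s+1$. Up to a power of $xy$, the entry is
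\[
\Big(\prod_i\Pi_i\Big)J_s(x)J_{s+e}(y)\Big|_{s=\epsilon(\mu)+\epsilon(\nu^-)},\qquad
\Pi_i=\sum_{k=0}^{L}x^ky^{L-k}\sigma^{\pm(k\bmod2)}.
\]
Here $L=\nu_i^+-\nu_i^-$, and the sign is $(-1)^{c(\square)}$ for the first box of $\nu^+/\nu^-$ in row $i$.

For even $L$, the coefficients of $\Pi_i$ are symmetric in $x,y$. For odd $L$, $\Pi_i$ is $y+x\sigma^{\pm1}$ times a symmetric polynomial, and the signs of these rows add up to $e$. The product $(y+x\sigma)(y+x\sigma^{-1})$ also has symmetric coefficients. Using $J_{-1-s}=J_s$, we are reduced to showing that $(y+x\sigma)^eJ_s(x)J_{s+e}(y)$ is symmetric for all $e\ge0$ and all $s$.

Let $\Phi(s,t)=J_s(x)J_t(y)$, let $\sigma_1,\sigma_2$ shift $s,t$, and put
\[
P=\sigma_2(y+x\sigma_1\sigma_2),\qquad Q=\sigma_1(x+y\sigma_1\sigma_2).
\]
The claim is that $(P^e-Q^e)\Phi$ vanishes on the diagonal $s=t$. The recurrence gives $(P-Q)\Phi=2xy(t-s)\,\sigma_1\sigma_2\Phi$. As $P$ raises $t-s$ by one and $Q$ lowers it by one, on the diagonal we have
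\[
(P^e-Q^e)\Phi=2xy\sum_{k=0}^{e-1}(2k-e+1)\,P^kQ^{e-1-k}\sigma_1\sigma_2\Phi .
\]
Pair the terms $k$ and $e-1-k$. Since $PQ$ is a polynomial in $\sigma_1\sigma_2$, each pair is a polynomial in $\sigma_1\sigma_2$ applied to $(P^r-Q^r)\Phi$ for some $r<e$. The claim follows by induction on $e$.

Since also $T(0)=1$, the entries $(T(x_1)\cdots T(x_n))_{\emptyset\lambda}$ define a family with transfer matrix $T$.

Let $E_\lambda$ be the coefficient of $x$ in $T_{\lambda\lambda}(x)$. For the families of Theorem \ref{thm:class}, \eqref{branch} gives
\[
E_\lambda=\chi'(0)+\sum_{\square\text{ addable}}p_1[A_\square]-\sum_{\square\text{ removable}}p_1[A_\square],
\]
and so $E_{(2,1)}+E_{(3,1,1)}=E_{(3,1)}+E_{(2,1,1)}$. In the present family $E_\lambda=\epsilon(\lambda)(2\epsilon(\lambda)+1)$, and the two sides are $4$ and $0$.
\end{proof}

Thus (V) cannot be omitted from Theorem \ref{thm:class}. Applying $\omega$ to this family shows that (H) cannot be omitted either.

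\appendix
\section{RLL relation}
We prove Proposition \ref{prop:RLL}. Put $\xi=1/x$ and $\eta=1/y$, and remove from $Z$ the symmetric factor $xy/((1-\alpha_jx)(1-\alpha_jy))$. Abbreviate
\[
a=a_{i+1,j},\qquad b=b_{ij},\qquad\bar a=a_{i+2,j},\qquad\bar b=b_{i+1,j},
\]
and write $R=R_{ij}$, $r=r_{ij}=(\xi-\bar b)/(\eta-\bar b)$, $R'=R_{i-m,j+1}$ and $r'=r_{i-m,j+1}$. Columns are listed in the order $00,10,01,11$. Right multiplication by $R'$ replaces column $10$ by $r'\cdot(\text{column }10)+(1-r')\cdot(\text{column }01)$, and leaves the others unchanged.

\subsection{The left state is $11$}
This row of $Z$ is $(1,1,1,1)$, so the relation holds.

\subsection{The left state is $00$}
For $m=0$ the row is $(\xi-a)(\eta-a)\,(1,0,0,0)$, and for $m\ge2$ it is $(\xi-b)(\eta-b)\,(1,1,1,1)$. Both are symmetric and fixed by $R'$. For $m=1$ it is $(\xi-b)\,(\eta-b,\ \eta-a,\ \eta-b,\ 0)$, and we need
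\[
(\xi-b)(\eta-a)=(\eta-b)\big(r'(\xi-a)+(1-r')(\xi-b)\big).
\]
If the corner of $(i,j)$ is an elbow, then $a=b$ and this is clear. If it is a cross, then $r'=(\xi-b)/(\eta-b)$, and the right side is $(\xi-b)(\xi-a)+(\eta-\xi)(\xi-b)$, as required.

\subsection{The left state is $10$ or $01$}
For $m>0$ and $m=0$ respectively, these two rows are
\[
\begin{pmatrix}\eta-\bar b\\\xi-b\end{pmatrix}(1,1,1,1),\qquad
\begin{pmatrix}\eta-\bar b&\eta-\bar a&\eta-\bar b&0\\\xi-a&0&\xi-a&0\end{pmatrix}.
\]
For any $e$, the matrix $R$ sends $(\eta-\bar b,\ \xi-e)^{\mathsf T}$ to $(\xi-\bar b,\ \eta-e)^{\mathsf T}$. This settles everything except column $10$ for $m=0$, where we need
\[
(\eta-\bar a)\begin{pmatrix}r\\1-r\end{pmatrix}
=r'\begin{pmatrix}\xi-\bar a\\0\end{pmatrix}+(1-r')\begin{pmatrix}\xi-\bar b\\\eta-a\end{pmatrix}.
\]
If the corner of $(i+1,j)$ is a cross, then $\bar a=a$ and $r'=r$, and the identity reduces to $r(\eta-\xi)=(1-r)(\xi-\bar b)$, which holds. If it is an elbow, then $\bar a=\bar b$ and $r'=(\xi-a)/(\eta-a)$, and both sides equal $(\xi-\bar b,\ \eta-\xi)^{\mathsf T}$. \qed

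\end{document}
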